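\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=red,citecolor=black]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\begin{document}
\title[$q$-Opers and $(G,q)$-Wronskians]{$q$-Opers and $(G,q)$-Wronskians:\\ A Short Proof of the Correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Koroteev and Zeitlin which identifies classes of nondegenerate $(G,q)$-Wronskians with nondegenerate $Z$-twisted Miura $(G,q)$-opers. It works for every simple simply connected $G$ and every Coxeter element, and uses only the Bruhat decomposition and highest weight vectors. The same method shows that, for a nondegenerate oper, polynomiality of the $QQ$-system implies polynomiality of the extended $QQ$-system.
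\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The $(G,q)$-opers of \cite{KSZ,FKSZ} are difference connections on the projective line which encode Bethe ansatz equations of XXZ type. The link between the two is a system of functional relations, the $QQ$-system. For $G=SL(N)$ its solutions are minors of a $q$-Wronskian matrix. Koroteev and Zeitlin \cite{KZ} found the substitute for this matrix in general type, the {\it $(G,q)$-Wronskian}. Their main result \cite[Theorem 4.18]{KZ} states that the lower-triangular part of a nondegenerate $(G,q)$-Wronskian gives a nondegenerate $Z$-twisted Miura $(G,q)$-oper, and that this construction is a bijection on classes of Wronskians.

The proof in \cite{KZ} reaches the oper by way of the extended $QQ$-system. It uses the determinantal identity of Fomin and Zelevinsky \cite{FZ}, a computation of the Cartan part of a lifted Coxeter element, and the recovery of a triangular element from its minors. It also relies on four results of \cite{FKSZ}: the generic position of the two Borel reductions, the explicit form of Miura opers, their correspondence with $QQ$-systems, and the B\"acklund gauge transformations.

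The proof below takes none of these as input. We write the Wronskian equations as a single inclusion, \eqref{coset}, from which the oper is read off directly. We then pass from $\sG(z)$ to $Z^{-1}\sG(qz)$ one simple reflection at a time. The resulting chain cannot change its Bruhat cell, which shows that no flag minor vanishes. Each step changes the image of just one highest weight vector, which gives the $QQ$-system. These two observations (Lemmas \ref{cell} and \ref{psi}) and an elementary uniqueness statement (Lemma \ref{unique}) prove the theorem. The bijection is obtained for all Wronskians, degenerate or not.

Several ideas come from earlier work. The passage from an oper to a Wronskian is that of \cite{KZ}. A direct gauge argument in the other direction was given by Zeitlin for differential opers \cite{Z1}. It appears for $q$-opers of type ADE in \cite{Z2}, where the $QQ$-relations and the nonvanishing of minors still rest on \cite{FZ} and \cite{FKSZ}. An inclusion similar to \eqref{coset} defines the bands of Francone and Leclerc \cite{FL}. With Frobenius in place of the $q$-shift it goes back to Deligne and Lusztig \cite{DL}, and Lemma \ref{cell} is the analogue of Lusztig's result that the Coxeter variety lies in the open Schubert cell \cite{L}. Identity \eqref{psisys} is a form of the $\Psi$-system of the ODE/IM correspondence \cite{DDMST,Sun,MRV}. In simply laced type, Ekhammar, Shu and Volin \cite{ESV} related it to flags built from shifted $Q$-vectors. Our contribution is to combine these ideas into a self-contained proof, and to add the polynomiality argument of Section \ref{Sec:poly}.

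The statement in \cite{KZ} needs three conventions, which we make explicit. Principal minors are taken monic. The same condition on their zeros is used for opers and for Wronskians. If $Z$ is resonant, the oper is taken together with its trivializing gauge transformation. Section \ref{Sec:ex} shows that the statement fails if any of the three is dropped.

\vskip.1in
\noindent\textbf{Structure of the Paper.}
Section \ref{Sec:group} lists the textbook facts that we use. Section \ref{Sec:opers} recalls opers and $QQ$-systems. Section \ref{Sec:wr} contains the proof of the correspondence, followed by the polynomiality statement and the examples.

\section{Group-theoretic data}\label{Sec:group}

Let $G$ be a simple simply connected complex group of rank $r$, with opposite Borel subgroups $B_\pm=HN_\pm$, Chevalley generators $e_i,f_i,\check\alpha_i$ and Cartan matrix $a_{ij}=\langle\alpha_j,\check\alpha_i\rangle$. The value of a weight $\lambda$ on $h\in H$ is written $h^\lambda$. The simple reflection $w_i$ of the Weyl group $W$ is lifted to $s_i=e^{-e_i}e^{f_i}e^{-e_i}$. We number the simple roots so that the chosen Coxeter element is $c=w_1\cdots w_r$. Let $V_i$ be the irreducible representation with fundamental highest weight $\omega_i$ and highest weight vector $\nu_i$. Groups of $\C(z)$-points are denoted $G(z)$, $B_\pm(z)$, and so on.

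We use three standard facts (see \cite{St} for the first two).

\begin{enumerate}
\item[(G1)] The common stabilizer of $\nu_1,\dots,\nu_r$ is $N_+$. The subgroup $SL(2)$ attached to $\alpha_i$ fixes $\nu_j$ for $j\ne i$, and $s_i^{\pm1}\nu_i=\pm f_i\nu_i$.

\item[(G2)] Over $\C(z)$, the group $G$ is the disjoint union of the cells $B_-wB_+$, and
$$B_-wB_+s_i\subset B_-ww_iB_+\cup B_-wB_+,$$
where the second cell occurs only if $w\alpha_i>0$. An element of $B_-B_+$ has a unique {\it Gaussian decomposition} $vu$, with $v\in B_-$ and $u\in N_+$. The set $N_-\cap B_+s_iB_+$ lies in the root subgroup of $-\alpha_i$.

\item[(G3)] The vector $\nu_i\wedge f_i\nu_i$ is killed by every $e_j$ and has weight $2\omega_i-\alpha_i=-\sum_{j\ne i}a_{ji}\omega_j$. By complete reducibility there is therefore a $G$-map
$$\pi_i:\bigotimes_{j\ne i}V_j^{\otimes(-a_{ji})}\longrightarrow{\textstyle\bigwedge^2}V_i,\qquad
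\bigotimes_{j\ne i}\nu_j^{\otimes(-a_{ji})}\longmapsto\nu_i\wedge f_i\nu_i .$$
\end{enumerate}

Fix lifts $\tilde w$ of all $w\in W$, with $\tilde 1=1$ and $\tilde w_i=s_i$. The {\it flag minor} $\Delta_{w\omega_i,\omega_i}(g)$ is the coefficient of $\nu_i$ in $\tilde w^{-1}g\nu_i$. Up to a nonzero constant it depends only on the weight $w\omega_i$, and it is unchanged when $g$ is multiplied on the right by $N_+$. The minors with $w=1$ are called {\it principal}. They do not vanish on $B_-B_+$.

\section{Miura $(G,q)$-opers and $QQ$-systems}\label{Sec:opers}

\subsection{$Z$-twisted Miura $(G,q)$-opers}
Fix $q\in\C^\times$ which is not a root of unity, an element $Z=\prod_i\zeta_i^{-\check\alpha_i}\in H$, and nonzero polynomials $\Lambda_1,\dots,\Lambda_r$. Two points $x,y\in\C$ are {\it $q$-distinct} if $x\notin q^\Z y$. Put
$$s_\Lambda=\Lambda_1^{-\check\alpha_1}s_1\cdots\Lambda_r^{-\check\alpha_r}s_r\in G(z).$$
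All opers and Wronskians below have regular singularities given by these $\Lambda_i$.

\begin{Def}\label{oper}
A {\it $Z$-twisted Miura $(G,q)$-oper} is an element $A\in N_+(z)s_\Lambda N_+(z)$ of the form
\begin{equation}\label{Av}
A(z)=v(qz)^{-1}Zv(z),\qquad v\in B_-(z).
\end{equation}
\end{Def}

This is the form in which opers enter the theorem of \cite{KZ}. We check in Remark \ref{bundles} that it agrees with the definition by bundles.

Let $y_i$ be the principal minors of $v$. The Cartan part of $A$ is $\prod_i[\zeta_iy_i(qz)/y_i(z)]^{-\check\alpha_i}$, so $A$ determines each $y_i$ up to a constant. Multiplying $v$ on the left by an element of $H$, we can make every $y_i$ {\it monic}, that is, a ratio of monic polynomials. We then call $v$ a {\it framing} of $A$.

\begin{Def}[{\cite[Definition 3.13]{KZ}}]\label{nondeg}
The oper $A$ is {\it nondegenerate} if the $y_i$ are polynomials and, whenever $a_{ik}\neq0$, the zeros of $y_i$ are $q$-distinct from those of $\Lambda_k$ and from those of each $y_j$ with $j\ne i$, $a_{jk}\ne0$.
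\end{Def}

\subsection{The extended $QQ$-system}
The {\it $QQ$-system} with twist $Z$ consists of the equations
\begin{multline}\label{qq}
\wt\xi_iQ^i_-(z)Q^i_+(qz)-\xi_iQ^i_-(qz)Q^i_+(z)\\
=\Lambda_i(z)\prod_{j<i}Q^j_+(z)^{-a_{ji}}\prod_{j>i}Q^j_+(qz)^{-a_{ji}},\qquad i=1,\dots,r,
\end{multline}
where $\wt\xi_i=\zeta_i\prod_{j>i}\zeta_j^{a_{ji}}$ and $\xi_i=\zeta_i^{-1}\prod_{j<i}\zeta_j^{-a_{ji}}$. In \cite[Lemma 3.17, Definition 3.18]{KZ} it is extended by repeatedly replacing one $Q^i_+$ with $Q^i_-$, reflecting the twist, and solving again. The outcome of this recursion is the following.

\begin{Def}\label{ext}
An {\it extended $QQ$-system} of $A$ is a family of nonzero rational functions $Q^{w,i}$, $w\in W$, each taken up to a constant factor, such that:
\begin{enumerate}
\item $Q^{1,i}=y_i$, and $Q^{ww_j,i}=Q^{w,i}$ for $j\neq i$;
\item for each $w$, suitable multiples of $Q^i_+=Q^{w,i}$ and $Q^i_-=Q^{ww_i,i}$ solve \eqref{qq} with twist $w^{-1}(Z)$.
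\end{enumerate}
\end{Def}

We call $Z$ {\it nonresonant} if $Z^\alpha\notin q^\Z$ for every root $\alpha$. This says that the standing assumption of \cite{KZ}, namely $Z^{\alpha_i}\notin q^\Z$ for all $i$, holds for each twist in the extended system.

\begin{Lem}\label{unique}
If $Z$ is nonresonant, then $A$ has exactly one framing and at most one extended $QQ$-system.
\end{Lem}

\begin{proof}
The operator $D_\alpha x=Z^\alpha x(qz)-x(z)$ multiplies $z^k$ by $Z^\alpha q^k-1\neq0$. It is therefore injective on Laurent series, and so on $\C(z)$.

For given $Q^j_+$, two solutions $Q^i_-$ of \eqref{qq} differ by $xQ^i_+$ with $D_{\alpha_i}x=0$, because $\xi_i/\wt\xi_i=Z^{\alpha_i}$. Hence they coincide. The same holds for each twist $w^{-1}(Z)$, so the $Q^{w,i}$ are determined by induction on the length of $w$.

Next, choose root vectors $f_\alpha$ of weight $-\alpha$, with $f_{\alpha_i}=f_i$. For $n=\exp\sum_{\alpha>0}x_\alpha(z)f_\alpha$ and any $Z\in H$, the Campbell--Hausdorff formula gives
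\begin{equation}\label{bch}
\log\big(n(z)^{-1}Z^{-1}n(qz)Z\big)=\sum_{\alpha>0}(D_\alpha x_\alpha+P_\alpha)f_\alpha .
\end{equation}
Here $P_\alpha$ is a polynomial without constant term in the $x_\beta(z)$ and $x_\beta(qz)$ with $\beta$ of smaller height than $\alpha$. Two framings differ by a left factor $n\in N_-(z)$ for which \eqref{bch} vanishes. By induction on height, all $x_\alpha$ are zero.
\end{proof}

\section{$(G,q)$-Wronskians and $Z$-twisted $q$-opers}\label{Sec:wr}

\subsection{$(G,q)$-Wronskians}

\begin{Def}[{\cite[Definitions 4.9--4.11]{KZ}}]\label{wr}
A {\it $(G,q)$-Wronskian} with twist $Z$ is an element $\sG\in G(z)$ such that
\begin{equation}\label{qwr}
Z^{-1}\sG(qz)\nu_i=\sG(z)s_\Lambda^{-1}\nu_i,\qquad i=1,\dots,r.
\end{equation}
It is {\it nondegenerate} if its flag minors are nonzero polynomials whose zeros are $q$-distinct from those of all $\Lambda_k$, and its principal minors satisfy the condition imposed on the $y_i$ in Definition \ref{nondeg} (see Remark \ref{reading}).
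\end{Def}

We call $\sG$ {\it monic} if its principal minors are monic. Put $M(g)=g(qz)^{-1}Zg(z)$, so that
\begin{equation}\label{gauge}
M(gn)=n(qz)^{-1}M(g)\,n(z).
\end{equation}
Equations \eqref{qwr} say that $M(\sG)s_\Lambda^{-1}$ fixes every $\nu_i$. By (G1) they are equivalent to
\begin{equation}\label{coset}
M(\sG)\in N_+(z)s_\Lambda .
\end{equation}
Given a Wronskian $\sG$ and $n\in N_+(z)$, it follows that $\sG n$ is a Wronskian exactly when $s_\Lambda ns_\Lambda^{-1}\in N_+(z)$. These elements $\sG n$ form the {\it class} of $\sG$ in the sense of \cite{KZ}. Thus a class is the set of all Wronskians in one coset $\sG N_+(z)$.

\subsection{Flag minors and the $QQ$-system}
Let $\sG$ be any $(G,q)$-Wronskian. Write $s_\Lambda^{-1}=t_r\cdots t_1$ with $t_i=s_i^{-1}\Lambda_i^{\check\alpha_i}$, and consider the chain
\begin{equation}\label{chain}
g_r=\sG,\qquad g_{i-1}=g_it_i\quad(i=r,\dots,1).
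\end{equation}
By \eqref{coset} it ends at $g_0=\sG s_\Lambda^{-1}\in Z^{-1}\sG(qz)N_+(z)$.

\begin{Lem}\label{cell}
Every $g_i$, and in particular $\sG$, lies in $B_-(z)B_+(z)$.
\end{Lem}

\begin{proof}
Let $g_i\in B_-(z)\sigma_iB_+(z)$ with $\sigma_i\in W$. The cells are stable under $g(z)\mapsto Z^{-1}g(qz)$, so $\sigma_0=\sigma_r$. By (G2), either $\sigma_{i-1}=\sigma_iw_i$, or else $\sigma_{i-1}=\sigma_i$ and $\sigma_i\alpha_i>0$. A nonempty product of distinct simple reflections is not $1$, so the first case never occurs. Hence all $\sigma_i$ equal one element, which keeps every simple root positive. That element is $1$.
\end{proof}

Put $\psi_i=\sG\nu_i$ and $\wh\psi_i(z)=Z^{-1}\psi_i(qz)$. The coefficients of $\nu_i$ and $f_i\nu_i$ in $\psi_i$ are the minors $Q^i_+=\Delta_{\omega_i,\omega_i}(\sG)$ and $Q^i_-=\Delta_{w_i\omega_i,\omega_i}(\sG)$.

\begin{Lem}\label{psi}
For every $i$ we have
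\begin{equation}\label{psisys}
\wh\psi_i\wedge\psi_i=\Lambda_i\,\pi_i\Big(\bigotimes_{j<i}\psi_j^{\otimes(-a_{ji})}\otimes\bigotimes_{j>i}\wh\psi_j^{\,\otimes(-a_{ji})}\Big).
\end{equation}
Consequently, the minors $Q^i_\pm$ solve the $QQ$-system \eqref{qq}.
\end{Lem}

\begin{proof}
We have $g_r\nu_j=\psi_j$ and $g_0\nu_j=\wh\psi_j$, and $t_i$ fixes $\nu_j$ for $j\ne i$. So $g_i\nu_j$ equals $\psi_j$ for $j\le i$ and $\wh\psi_j$ for $j>i$. In particular $\wh\psi_i=g_it_i\nu_i=-\Lambda_i\,g_if_i\nu_i$, whence
$$\wh\psi_i\wedge\psi_i=\Lambda_i\,g_i(\nu_i\wedge f_i\nu_i).$$
Since $\pi_i$ commutes with $g_i$, this is \eqref{psisys}.

The map $\pi_i$ preserves weights, so the coefficients of $\nu_i\wedge f_i\nu_i$ in \eqref{psisys} give
\begin{multline*}
\zeta_iQ^i_+(qz)Q^i_-(z)-\zeta_iZ^{\alpha_i}Q^i_-(qz)Q^i_+(z)\\
=\Lambda_i(z)\prod_{j<i}Q^j_+(z)^{-a_{ji}}\prod_{j>i}\big(\zeta_jQ^j_+(qz)\big)^{-a_{ji}}.
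\end{multline*}
Multiplying by $\prod_{j>i}\zeta_j^{a_{ji}}$ we obtain \eqref{qq}.
\end{proof}

\subsection{The correspondence}
We can now prove the main theorem of \cite{KZ}.

\begin{Thm}\label{main}
1) Let $Z\in H$. Every $(G,q)$-Wronskian with twist $Z$ has a Gaussian decomposition $\sG=vu$, and $A(z)=v(qz)^{-1}Zv(z)$ is a $Z$-twisted Miura $(G,q)$-oper with the same regular singularities. The minors $Q^{w,i}=\Delta_{w\omega_i,\omega_i}(\sG)=\Delta_{w\omega_i,\omega_i}(v)$ form an extended $QQ$-system of $A$. If $\sG$ is nondegenerate, so is $A$.

2) If $Z$ is nonresonant, then $\sG\mapsto A$ is a bijection from classes of monic $(G,q)$-Wronskians to $Z$-twisted Miura $(G,q)$-opers. The nondegenerate classes correspond exactly to the nondegenerate opers whose extended $QQ$-system consists of polynomials with zeros $q$-distinct from those of $\Lambda_1,\dots,\Lambda_r$.

3) For arbitrary $Z\in H$, statement 2) holds with opers replaced by framed opers $(A,v)$, the extended $QQ$-system being the one formed by the minors of $v$.
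\end{Thm}

\begin{proof}
The decomposition $\sG=vu$ exists by Lemma \ref{cell}. By \eqref{gauge} and \eqref{coset},
$$A=M(\sG u^{-1})=u(qz)M(\sG)u(z)^{-1}\in N_+(z)s_\Lambda N_+(z),$$
so $A$ is a $Z$-twisted Miura oper. The elements $\sG$ and $v$ have the same flag minors. In particular the $y_i$ are the principal minors of $\sG$, so $A$ is nondegenerate if $\sG$ is.

By \eqref{qwr}, $\tilde w^{-1}\sG$ is a Wronskian with twist $w^{-1}(Z)$. Its minors $Q^i_+$ and $Q^i_-$ are $Q^{w,i}$ and a nonzero multiple of $Q^{ww_i,i}$. So $Q^{w,i}\ne0$ by Lemma \ref{cell}, and condition (2) of Definition \ref{ext} holds by Lemma \ref{psi}. Condition (1) holds because $w_j\omega_i=\omega_i$ for $j\neq i$. This proves 1).

Two Wronskians have the same $v$ exactly when they lie in the same coset of $N_+(z)$. So $\sG\mapsto(A,v)$ is well defined and injective on classes. Conversely, let $(A,v)$ be a framed oper, and write $A=n's_\Lambda n$ with $n,n'\in N_+(z)$. Then
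$$M(vn^{-1})=n(qz)n'(z)s_\Lambda ,$$
so $vn^{-1}$ is a monic Wronskian which is mapped to $(A,v)$. Under this bijection the principal minors become the $y_i$ and the flag minors become the $Q^{w,i}$. Thus the nondegeneracy of $\sG$ is precisely the stated condition on the oper. This proves 3), and 2) follows by Lemma \ref{unique}.
\end{proof}

\begin{Rem}\label{reading}
As printed, \cite[Definition 4.11]{KZ} has the same quantifiers over $i,j,k$ as the definition of a nondegenerate oper, but it names the pair $Q^i_+,Q^i_-$ in place of $Q^i_+,Q^j_+$. Similar wording defines the nondegenerate solutions of the $QQ$-system, which \cite[Theorem 3.14]{KZ} identifies with nondegenerate opers. The two conditions differ (Section \ref{Sec:ex}), so the same one must be used on both sides. Our bijection is defined on all classes and preserves all flag minors. Hence Theorem \ref{main} holds, with the same proof, for either condition or for both together.
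\end{Rem}

\begin{Rem}\label{bundles}
Geometrically, a $Z$-twisted Miura oper is a $G$-bundle with a meromorphic $q$-connection and reductions $\cF_{B_\pm}$, up to isomorphism over a dense open set. The connection lies in $N_+(z)s_\Lambda N_+(z)$ in some trivialization of $\cF_{B_+}$, and equals $Z$ in some trivialization of $\cF_{B_-}$. Every matrix in Definition \ref{oper} gives such an object. Let us check that each object comes from exactly one matrix.

The transition $g$ between the two trivializations satisfies $M(g)=n's_\Lambda n$ with $n,n'\in N_+(z)$. So $gn^{-1}$ is a Wronskian, and $g=vu$ by Lemma \ref{cell}. Changing the first trivialization by $u$ makes both reductions standard and brings the connection to the form \eqref{Av}.

Two such trivializations differ by some $h\in H(z)$, and uniqueness in the Bruhat decomposition gives $h(qz)s_\Lambda=s_\Lambda h(z)$. Since $c$ has finite order and $q$ does not, $h$ is constant, and so it is fixed by $c$. The reflection $w_i$ changes only the coordinate $h^{\omega_i}$, which it multiplies by $h^{-\alpha_i}$. Hence all $h^{\alpha_i}=1$, so $h$ is central and does not change $A$.
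\end{Rem}

\subsection{Polynomiality of the extended $QQ$-system}\label{Sec:poly}
The statement in \cite{KZ} refers to the members of the extended $QQ$-system as polynomials, and Theorem \ref{main} accordingly lists this among the conditions on the oper. We now show that it follows from the polynomiality of the $Q^i_\pm$ alone. For $SL(N)$ the extension is constructed in \cite{KZt}, and for general $G$ it is obtained in \cite{FKSZ} under a genericity assumption at each B\"acklund step. A related cancellation of poles, for Steinberg coordinates, appears in \cite{Z3}.

\begin{Prop}\label{poly}
Let $A$ be a nondegenerate $Z$-twisted Miura $(G,q)$-oper with a framing for which the $Q^i_-$ are polynomials. Then $A$ has a framing $v$, with the same $Q^i_\pm$, for which all vectors $v\nu_i$, and hence all $Q^{w,i}$, are polynomial.
\end{Prop}

\begin{proof}
By nondegeneracy, the right side of \eqref{qq} is nonzero at any point $x$ with $Q^i_+(qx)=0$. Therefore $Q^i_+$ and $Q^i_-$ have no common zero, and $Q^i_+(0)\neq0$. Nondegeneracy will be used only through these two facts. Let $v$ be the given framing and $\sG$ a corresponding Wronskian, so that $\psi_i=v\nu_i$.

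We first treat $z=0$. Write $v=n\prod_iy_i^{\check\alpha_i}$ with $n=\exp\sum x_\alpha f_\alpha$. By Lemma \ref{cell}, $g_i\in n_iB_+(z)$ with $n_i\in N_-(z)$, where $n_r=n$ and $n_0=Z^{-1}n(qz)Z$. By (G2), $n_i^{-1}n_{i-1}=e^{\rho_if_i}$ for some $\rho_i\in\C(z)$, so
$$n(z)^{-1}Z^{-1}n(qz)Z=e^{\rho_rf_r}\cdots e^{\rho_1f_1}.$$
Formula \eqref{bch} gives $\rho_i=D_{\alpha_i}x_{\alpha_i}$, and $x_{\alpha_i}=Q^i_-/Q^i_+$ is regular at $0$. So the whole of \eqref{bch} is regular at $0$.

Suppose some $x_\alpha$ has a nonzero polar part $p$ at $0$, and take $\alpha$ of least height. Then $\alpha$ is not simple, and $D_\alpha p=0$ by \eqref{bch}. For nonresonant $Z$ this is impossible. In general it means that $e^{-pf_\alpha}v$ is another framing of $A$. In it $x_\alpha$ becomes $x_\alpha-p$, and the other coordinates of the same or smaller height are unchanged. After finitely many such steps, $v$ is regular at $0$.

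Now suppose that, for this framing, some $\psi_j$ has a pole in $\C^\times$. There are finitely many poles, so we can choose one, $x$, such that no $\psi_j$ has a pole at $qx$. Then all $\wh\psi_j$ are regular at $x$. Let $i$ be the least index for which $\psi_i$ has a pole at $x$. By \eqref{psisys}, $\wh\psi_i\wedge\psi_i$ is regular at $x$. Let $\ell\in V_i^*$ be the coefficient of $\nu_i$ or of $f_i\nu_i$, chosen so that $\ell(\wh\psi_i)$ is nonzero at $x$. This is possible because $Q^i_\pm(qx)$ are not both zero. The contraction
$$\ell(\wh\psi_i)\,\psi_i-\ell(\psi_i)\,\wh\psi_i$$
is regular at $x$. So is its second term, since $\ell(\psi_i)=Q^i_\pm$ is a polynomial. Hence $\psi_i$ is regular at $x$, a contradiction.
\end{proof}

\begin{Rem}\label{auto}
Suppose $Z^{\alpha_i}\notin q^\Z$ for all $i$. Then the hypothesis on $Q^i_-$ is automatic if $y_i(0)\ne0$ and different zeros of $y_i$ are $q$-distinct. Indeed, let $q^ax$ and $q^bx$, with $a\le b$, be the first and last poles of $Q^i_-$ on an orbit in $\C^\times$. Then \eqref{qq} forces $y_i$ to vanish at both $q^{a-1}x$ and $q^{b+1}x$, which is excluded. At $0$ the function $D_{\alpha_i}(Q^i_-/y_i)$ is regular by \eqref{qq}, and hence so is $Q^i_-$.
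\end{Rem}

\subsection{Examples}\label{Sec:ex}
We conclude by showing that the conventions above are needed. The monic normalization is needed because $\sG$ and $h\sG$, for $1\neq h\in H$, lie in different classes and give the same oper. In the remaining examples $q=2$.

For $G=SL(3)$ and a vector of polynomials $p(z)$, the matrix with columns
$$p(z),\qquad \frac{Zp(z/q)}{\Lambda_1(z/q)},\qquad \frac{Z^{-1}p(qz)}{\Lambda_1(z)\Lambda_2(z)}$$
satisfies \eqref{qwr} once $\Lambda_2$ is chosen to make its determinant $1$. Its flag minors are the coordinates of $\psi_1=p$ and of $\psi_2$. We list $Z^{-1}$, $\Lambda_2$ and the coordinates of $\psi_2$ up to constant factors.

\vskip.05in
\noindent{\it Framings.} Take $Z^{-1}=\mathrm{diag}(6,1,3)$, $\Lambda_1=z-1$ and $p=(3z-7,\,z+1,\,z-3)$. Then $\Lambda_2=2z+7$, the coordinates of $\psi_2$ are $3z+7$, $z-7$, $z+3$, and $\sG$ is nondegenerate. The twist is regular and $Z^{\alpha_i}\notin q^\Z$, but $Z^\theta=q^{-1}$ for $\theta=\alpha_1+\alpha_2$. The Wronskians $e^{\epsilon zf_\theta}\sG$, $\epsilon\in\C$, lie in different classes, yet they share their principal minors and their oper. All but countably many of them are nondegenerate. So the framing cannot be omitted from Theorem \ref{main}, 3).

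\vskip.05in
\noindent{\it The two conditions on zeros.} Take $Z^{-1}=\mathrm{diag}(3,1,-1)$, $\Lambda_1=11z-24$ and $p=((z-3)(z-4),\,1,\,11z-36)$. Then $\Lambda_2=7z-8$, and the coordinates of $\psi_2$ are $z-2$, $7z^2-68z+144$, $1$. The zeros of all flag minors are $q$-distinct from those of $\Lambda_1\Lambda_2$, and the zeros of $Q^i_+$ are $q$-distinct from those of $Q^i_-$. However $y_1(4)=y_2(2)=0$, so the oper does not satisfy Definition \ref{nondeg}.

\vskip.05in
\noindent{\it Poles of $Q_-$.} For $G=SL(2)$ and $\zeta=3$, the functions $Q_+=(z-\frac12)(z-2)$ and $Q_-=(z-1)^{-1}$ solve \eqref{qq} with $\Lambda=(71z-16)/6$. They form the first column of the framing of an oper which satisfies Definition \ref{nondeg}. So outside the situation of Remark \ref{auto}, the hypothesis on $Q^i_-$ in Proposition \ref{poly} cannot be removed.

\end{document}
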